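# Divergent solutions of the massive Vafa–Witten equations via a reflection symmetry

Claude

*Autonomous unpublished manuscript*

ABSTRACT: This paper gives a short proof of a theorem of Taubes. For small non-zero mass, the Vafa–Witten equations on the product of a torus and a surface of genus greater than 1 have a divergent sequence of solutions whose renormalized limit is a $\mathbb Z/2$ harmonic self-dual 2-form with non-empty branch locus. The solutions are constructed to be invariant under a reflection of the torus. This excludes the very small eigenvalues of the linearized operator, and the remaining ones are controlled by an energy estimate for one scalar equation.

## 1. Introduction

Let $P$ be a principal $SU(2)$ bundle over an oriented Riemannian 4-manifold $X$, and let $m$ be a real number. The massive Vafa–Witten equations, for a connection $A$ on $P$ and an $\mathrm{ad}(P)$-valued self-dual 2-form $\omega$, are

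$$F_A^+-\tfrac12[\omega;\omega]-m\omega=0,\qquad d_A\omega=0. \tag{1.1}$$

The case $m=0$ comes from [VW].

By [T2], a sequence of solutions $(A_n,\omega_n)$ on a closed manifold whose $L^2$ norms $\|\omega_n\|$ diverge has a subsequence that converges, after renormalization, to a triple $(Z,\mathcal I,\nu)$. Here $Z$ is a closed set, $\mathcal I$ is a real line bundle over $X-Z$, and $\nu$ is a closed, self-dual, $\mathcal I$-valued 2-form. Convergence is meant as in Theorem 1.2 of [T2], with the mass included in the last condition:

- The functions $|\omega_n|/\|\omega_n\|$ converge to $|\nu|$ in $C^0(X)$ and in $L^2_1(X)$.
- There are isometric homomorphisms $\sigma_n:\mathcal I\to\mathrm{ad}(P)$ over $X-Z$ such that $\delta_n=\omega_n/\|\omega_n\|-\nu\sigma_n$ tends to zero uniformly on each compact set $\Omega\subset X-Z$. The first and second $A_n$-covariant derivatives of $\sigma_n$ and $\delta_n$ tend to zero in $L^2(\Omega)$, and so does $F^+_{A_n}-m\omega_n$.

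The reducible solutions in [T1] have limits for which $\mathcal I$ extends over $Z$. The main theorem of [T3] supplies limits with $m\neq0$ for which it does not.

**Theorem 1** (Taubes): *Let $\Sigma$ be a compact Riemann surface of genus $g>1$ with a conformal metric, and let $X=S^1\times S^1\times\Sigma$ have the product metric. There exists $m_0>0$ such that, whenever $0<|m|<m_0$, the equations (1.1) on the product $SU(2)$ bundle have smooth solutions $(A_n,\omega_n)$ with $\|\omega_n\|\to\infty$. In particular, no subsequence converges modulo gauge. The sequence converges after renormalization to a triple $(Z,\mathcal I,\nu)$ with these properties:*

- *$Z=S^1\times S^1\times\Theta$, where $\Theta\subset\Sigma$ consists of $4g-4$ points.*
- *$\mathcal I$ has monodromy $-1$ around each component of $Z$. Thus neither $\mathcal I$ nor $\nu$ extends over $Z$.*
- *$\nu$ is nowhere zero on $X-Z$, and $|\nu|$ extends by zero to a Hölder continuous function on $X$ with exponent $\frac12$.*

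The proof here, like the one in [T3], perturbs an approximate solution on $S^1\times\Sigma$. The difficulty is that the linearized operator has $12g-12$ small eigenvalues. Half of them have size $|m|$, and the other half are far smaller.

The new observation is that the equations and the approximate solution are invariant under reflection of $S^1$ combined with a change of sign of the Higgs field. The troublesome half of the eigenvectors are odd under this symmetry, so it suffices to work with even sections. There the linearized operator has an inverse whose norm is bounded along the sequence (Proposition 5.2).

A uniform inverse means that the approximate solution need not be exponentially accurate, and a closed formula is good enough. Four parts of [T3] then become unnecessary:

- the nonlinear problem on each slice (Section 5 there);
- the Fourier analysis of eigenvectors (Section 6);
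- the computation of the smallest eigenvalues (Section 7);
- the asymptotics of exact solutions on $\Sigma$ and of their deformations (Appendix).

Only textbook facts about Riemann surfaces and elliptic equations are used without proof. Section 6c explains why some restriction such as evenness is needed.

Several ingredients come from earlier work. The limit data, the twisting of the bundle by integer periods, and the first order correction in $m$ are from [T3], which follows the gluing strategy of Parker [P1], [P2]. Lemma 5.7 of [T3] is a version of Proposition 5.2 on a single slice. The period argument goes back to Douady and Hubbard [DH]. The Higgs bundles are those of Hitchin's section [H], and their model near a zero is the fiducial solution of [MSWW]. The scalar equation (5.2), and the use of a holomorphic vector field near a zero that underlies (3.3), appear in Dumas and Neitzke [DN]. Finding periodic orbits as fixed points of a time reversal is a classical device in dynamics; see [D].

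The sections are as follows.

1. *Introduction*
2. *The limit data*
3. *Approximate solutions*
4. *The perturbation problem and its linear operator*
5. *Invertibility on even sections*
6. *Proof of Theorem 1*

*Appendix*

*References*

### a) Notation

On $\mathfrak{su}(2)$, set $\langle\gamma,\gamma'\rangle=-\frac12\mathrm{tr}(\gamma\gamma')$. This form is extended complex *bilinearly* to $\mathfrak{sl}(2,\mathbb C)$ and to forms with values there. Conjugation, Re and Im refer to the real form $\mathfrak{su}(2)$, so $\bar\gamma=-\gamma^\dagger$ and $|\gamma|^2=\langle\bar\gamma,\gamma\rangle$. Write

$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

In an oriented orthonormal frame for $\Lambda^+$, the bracket in (1.1) is $[\omega;\omega]_k=\frac1{\sqrt2}\varepsilon_{ijk}[\omega_i,\omega_j]$.

For a complex connection $\mathcal A=A+ia$, put $\bar{\mathcal A}=A-ia$. The Hermitian adjoint of $d_{\mathcal A}$ is denoted by $d_{\mathcal A}^*$. On 1-forms it equals $-*d_{\bar{\mathcal A}}*$.

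### b) Conventions

Each circle is $\mathbb R/2\pi\mathbb Z$. Let $Y=S^1\times\Sigma$, with circle coordinate $t$ and orientation $dt\wedge\mathrm{vol}_\Sigma$. The Hodge stars of $Y$ and $\Sigma$ are $*$ and $\star$. Thus $\star dz=-i\,dz$, and $*\phi=\star\phi\wedge dt$ for a 1-form $\phi$ along $\Sigma$.

The $L^p$ norm is $\|\cdot\|_p$, with the subscript omitted when $p=2$. Constants $C$ depend only on $\Sigma$ and the choices in Sections 2 and 3a that precede the choice of $r$. In Section 6 they may also depend on $m$. Sobolev inequalities are applied to norms of sections using Kato's inequality $|d|\psi||\le|\nabla_A\psi|$, so their constants do not depend on $A$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[\frac52,\infty)$.

### c) Reduction to dimension three

Set $\mu=\sqrt2\,m$. Let $A$ be a connection over $Y$, let $a$ be an $\mathrm{ad}(P)$-valued 1-form, and let $\mathcal A=A+ia$. Consider the equations

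$$*F_{\mathcal A}=\mu a,\qquad d_A^*a=0. \tag{1.2}$$

The real and imaginary parts of the first are $F_A-a\wedge a=\mu*a$ and $d_Aa=0$.

Let $\theta$ be the coordinate on the remaining circle of $X=S^1\times Y$, and put $\omega=\frac1{\sqrt2}(d\theta\wedge a+*a)$. Then $|\omega|=|a|$. The same rule sends $\frac1{\sqrt2}*F_A$ to $F_A^+$ and $\frac1{\sqrt2}*(a\wedge a)$ to $\frac12[\omega;\omega]$. Hence a solution of (1.2) gives a solution of (1.1). Every $SU(2)$ bundle over $Y$ is trivial, so any such bundle may be used.

## 2. The limit data

Let $q$ be a holomorphic quadratic differential with simple zeros, and let $\Theta$ be its zero set. The square root of $q$ is a holomorphic 1-form $\varpi$ on a double cover $\Sigma_q\to\Sigma$ branched over $\Theta$. It is odd under the deck involution. Near each $p\in\Theta$, the coordinate $z=(\frac32\int_p\varpi)^{2/3}$ gives $q=z\,dz^2$.

**Lemma 2.1**: *One can choose $q$ so that all periods of $\mathrm{Im}\,\varpi$ on $\Sigma_q$ are even integers, and so that the coordinates $z$ define pairwise disjoint embedded disks $|z|\le3$.*

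***Proof of Lemma 2.1***: By Riemann–Roch and Bertini, the differentials with simple zeros form a non-empty open subset of $H^0(K_\Sigma^2)\cong\mathbb R^{6g-6}$. The genus of $\Sigma_q$ is $4g-3$, so the odd part of $H_1(\Sigma_q;\mathbb Q)$ also has dimension $6g-6$. Represent a basis for it by cycles that avoid the branch points. These cycles persist when $q$ is varied slightly.

The derivative in a direction $\dot q$ of the corresponding periods of $\mathrm{Im}\,\varpi$ is given by the periods of $\mathrm{Im}(\dot q/2\varpi)$. The form $\dot q/2\varpi$ is odd and holomorphic on $\Sigma_q$, so these vanish only if $\dot q=0$. By the inverse function theorem, some nearby $q$ has rational periods.

Now replace $q$ by $k^2q$ for a large, sufficiently divisible integer $k$. This multiplies the periods by $k$ and the coordinates by $k^{2/3}$. ∎

Fix such a $q$. In what follows, a condition such as $|z|<1$ describes the union of the corresponding disks. Let $\Sigma_0$ be the complement of the disks $|z|<1$.

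Let $\mathcal I$ be the real line bundle over $\Sigma-\Theta$ associated to the double cover. Then $\varsigma=\mathrm{Re}\,\varpi$ is a closed and coclosed $\mathcal I$-valued 1-form, and $|\varsigma|$ is a constant multiple of $|q|^{1/2}$. Let $\nu$ be the positive multiple of $d\theta\wedge\varsigma+*\varsigma$ with $\|\nu\|=1$. With $Z=S^1\times S^1\times\Theta$, the triple $(Z,\mathcal I,\nu)$ has the three properties listed in Theorem 1.

Integrating $\mathrm{Im}\,\varpi$ from a branch point gives an odd map $f:\Sigma_q\to\mathbb R/2\mathbb Z$. At each branch point $f=-f$, so $f$ is an integer there. Thus $f$ can be viewed on $\Sigma-\Theta$ as a section of $\mathcal I$ defined modulo integers, with

$$df=\star\varsigma,\qquad f\equiv\mathrm{Im}(\tfrac23z^{3/2})\ \text{ where }0<|z|\le3. \tag{2.1}$$

## 3. Approximate solutions

### a) Nearly flat connections on $\Sigma$

The following lemma is well known; see Section 3 of [MSWW]. A short proof is in the Appendix.

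**Lemma 3.1**: *There is a smooth radial function $U$ on $\mathbb C$ with $U_{z\bar z}=e^{2U}-|z|^2e^{-2U}$ such that $v=U-\frac12\log|z|$ and all its derivatives decay faster than any exponential as $|z|\to\infty$.*

Let $r$ be large and put $\epsilon=r^{-2/3}$. Define two weights by

$$\rho=\max(\epsilon,|z|),\quad\lambda=e^{-|z|/\epsilon}\quad\text{where }|z|<1;\qquad\rho=1,\quad\lambda=0\quad\text{on }\Sigma_0.$$

Call a term *negligible* if it and each of its derivatives is $O(\epsilon^k)$ for every $k$.

In any holomorphic coordinate, write $q$ also for the coefficient of $dz^2$. Define a conformal metric $e^{2u}|dz|^2$ on $\Sigma$ by

$$u=\tfrac12\log|q|\ \text{ on }\Sigma_0,\qquad u=\tfrac12\log|z|+\chi(3|z|)\,v(z/\epsilon)\ \text{ where }|z|<1.$$

This metric is smooth because $u=U(z/\epsilon)+\frac12\log\epsilon$ near $z=0$. It makes $E=K_\Sigma^{1/2}\oplus K_\Sigma^{-1/2}$ an $SU(2)$ bundle. The transition functions between the unitary frames $(e^{u/2}dz^{1/2},e^{-u/2}dz^{-1/2})$ are diagonal and independent of $r$. In these frames, define $\mathcal B=B+i\alpha$ by

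$$B=\tfrac12(\bar\partial u-\partial u)H,\qquad i\alpha=\Phi\,dz+\Phi^\dagger d\bar z,\qquad\Phi=r(e^{-u}qE_++e^uE_-). \tag{3.1}$$

Write $\nabla_z$ and $\nabla_{\bar z}$ for the $B$-covariant derivatives. Then $\nabla_{\bar z}\Phi=0$, so $d_B\alpha=0$ and $d_B^*\alpha=0$. Moreover,

$$F_{\mathcal B}=GH\,dz\wedge d\bar z,\qquad G=u_{z\bar z}-r^2(e^{2u}-|q|^2e^{-2u}). \tag{3.2}$$

The function $G$ is supported where $\frac23\le|z|\le\frac56$, and it is negligible.

Over $\Sigma-\Theta$ there is a unit length, $\mathcal I$-valued section of the adjoint bundle,

$$\sigma=-i\Big(\frac{\sqrt q}{|q|^{1/2}}E_++\frac{|q|^{1/2}}{\sqrt q}E_-\Big).$$

It satisfies $\sigma^2=-1$. On $\Sigma_0$ one has $\alpha=2r\varsigma\sigma$ and $\nabla_B\sigma=0$.

### b) A primitive for $\star\alpha$

On each disk $|z|<3$, define

$$\xi=\tfrac23(\bar z\Phi^\dagger-z\Phi)+hH,\qquad h=\tfrac23\big(zu_z-\tfrac14\big). \tag{3.3}$$

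The function $h$ is real because $u$ is radial. So $\xi=\xi_1+i\xi_2$, where the real part $\xi_1=\frac23(\bar z\Phi^\dagger-z\Phi)$ is off-diagonal and the imaginary part $\xi_2=-ihH$ is diagonal. Where $|z|\ge1$, one has $h=0$ and $\xi=2r\,\mathrm{Im}(\frac23z^{3/2})\,\sigma$.

**Lemma 3.2**: *On these disks, $d_{\mathcal B}\xi=\star\alpha+\frac23GH\,d|z|^2$.*

***Proof of Lemma 3.2***: It follows from (3.1) and (3.2) that

$$\nabla_z(z\Phi)=\tfrac32(\Phi+h[\Phi,H]),\qquad\nabla_z\Phi^\dagger=0,\qquad[\Phi,\Phi^\dagger]=(G-u_{z\bar z})H.$$

Since $zu_z=\bar zu_{\bar z}$, one also has $h_z=\frac23\bar zu_{z\bar z}$. Therefore

$$\nabla_z\xi+[\Phi,\xi]=-\tfrac23\nabla_z(z\Phi)+h[\Phi,H]+h_zH+\tfrac23\bar z[\Phi,\Phi^\dagger]=-\Phi+\tfrac23\bar zGH.$$

The adjoints of the same identities give $\nabla_{\bar z}\xi+[\Phi^\dagger,\xi]=\Phi^\dagger+\frac23zGH$. Finally, $\star\alpha=-\Phi\,dz+\Phi^\dagger d\bar z$. ∎

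### c) The bundle over $Y$ and the reflection

Assume $0<|\mu|\le1$, and take $r=n/|\mu|$ with $n$ a large integer. Cover $\Sigma$ by the disks $|z|<3$ together with finitely many small disks that avoid $|z|\le\frac52$. On each small disk choose a lift of $f$ and set $\xi=2rf\sigma$. By (2.1), $d_{\mathcal B}\xi=\star\alpha$ there.

On an overlap, the two versions $\xi$ and $\xi'$ differ by $2rk\sigma$, where $k$ is a locally constant integer. Hence

$$\exp\big(\mu t(\xi-\xi')\big)=\exp(\pm2nkt\,\sigma)$$

is $2\pi$-periodic in $t$. These automorphisms commute with each other and are $d_{\mathcal B}$-parallel along $\Sigma$. Use them as transition functions to glue the pull-backs of $E$ into an $SU(2)$ bundle $P\to Y$. The local formulas

$$\mathcal A=A+ia=\mathcal B+\mu\,\xi\,dt \tag{3.4}$$

then define a complex connection on $P$. This is the approximate solution. The section $\sigma$ is unaffected by the gluing.

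In each chart, lift the map $t\mapsto-t$ to the bundle by letting it act on $E$ as $iH$. Conjugation by $iH$ fixes diagonal matrices and negates off-diagonal ones, including $\sigma$. So these lifts respect the transition functions. They define an involution $\tau$ of $\mathrm{ad}(P)$, and

$$\tau^*\mathcal A=\bar{\mathcal A}. \tag{3.5}$$

### d) The size of the approximate solution

**Lemma 3.3**: *The following hold for large $n$.*

- *The pair $(A,a)$, and likewise $(B,\alpha)$, obeys*
$$C^{-1}r\rho^{1/2}\le|a|\le Cr\rho^{1/2},\qquad|F_A|+|a\wedge a|+|\nabla_Aa|\le Cr\rho^{-1/2}.$$
- *One has $d_A^*a=-\mu^2[\xi_1,\xi_2]$, and $*F_{\mathcal A}-\mu a$ differs from $-\mu^2\xi_2\,dt$ by a negligible term. Both $\xi_2$ and $[\xi_1,\xi_2]$ are bounded by $C\lambda$, and their covariant derivatives by $C\epsilon^{-1}\lambda$.*
- *One has $|r^{-1}a-2\varsigma\sigma|\le C\epsilon^{1/2}$. Over any compact subset of $\Sigma-\Theta$, both $r^{-1}a-2\varsigma\sigma$ and $\nabla_A\sigma$ are negligible.*

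***Proof of Lemma 3.3***: The identities in the second bullet follow from (3.2), Lemma 3.2 and

$$F_{\mathcal A}=F_{\mathcal B}+\mu\,d_{\mathcal B}\xi\wedge dt,\qquad *a=\star\alpha\wedge dt+\mu\xi_2\,\mathrm{vol}_\Sigma.$$

Over $\Sigma_0$ one has $a=2r\varsigma\sigma$, $\nabla_A\sigma=0$ and $F_A=\mu*a$, so the bounds are immediate there.

Now suppose $|z|<1$. Apart from the cut-off, $B$, $\epsilon\Phi$ and $\xi$ are smooth and independent of $r$ when written in the coordinate $z/\epsilon$. Also, $e^{2u}$ is comparable to $\rho$, which gives the bounds on $|a|$.

By Lemma 3.1, these objects differ from their values for $u=\frac12\log|z|$ by terms that decay faster than any exponential in $|z|/\epsilon$. For that choice of $u$, the quantities $F_B$, $\alpha\wedge\alpha$ and $\xi_2$ vanish, $\alpha=2r\varsigma\sigma$, and $|\xi_1|\le C(|z|/\epsilon)^{3/2}$. This gives the last two bullets, and also

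$$|F_B|+|\alpha\wedge\alpha|\le C\epsilon^{-2}\lambda\le Cr\rho^{-1/2},\qquad|\nabla_B\alpha|\le Cr\rho^{-1/2}.$$

The remaining terms in $F_A$, $a\wedge a$ and $\nabla_Aa$ are bounded multiples of $d_B\xi_1$, $d_B\xi_2$, $[\xi_1,\alpha]$, $[\xi_2,\alpha]$ and $[\xi_1,\xi_2]$. The first is $O(r\rho^{1/2})$ and the others are $O(\epsilon^{-1}\lambda)$. ∎

## 4. The perturbation problem and its linear operator

### a) The equations and their symmetry

The unknown is a pair $\psi=(\beta,\zeta)$ of a 1-form $\beta=b+ic$ and a 0-form $\zeta$, both with values in $\mathrm{ad}(P)\otimes\mathbb C$. Write $\mathcal A'=A'+ia'=\mathcal A+\beta$, and set

$$\mathcal F(\psi)=\big(*F_{\mathcal A'}-\mu a'+d_{\bar{\mathcal A}'}\zeta,\ \ \mathrm{Re}(d_{\mathcal A}^*\beta)+i\,d_{A'}^*a'\big).$$

**Lemma 4.1**: *If $\psi$ is smooth and $\mathcal F(\psi)=0$, then $(A',a')$ solves (1.2).*

***Proof of Lemma 4.1***: The second component gives $d_{A'}^*a'=0$. Since $[a'\wedge*a']=0$, it follows that $d_{\mathcal A'}*a'=0$. Apply $d^*_{\bar{\mathcal A}'}=-*d_{\mathcal A'}*$ to the first component and use the Bianchi identity. The result is $d^*_{\bar{\mathcal A}'}d_{\bar{\mathcal A}'}\zeta=0$, and so $d_{\bar{\mathcal A}'}\zeta=0$. ∎

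Expand $\mathcal F(\psi)=\mathfrak e+L\psi+Q(\psi,\psi)$. Here $\mathfrak e=(*F_{\mathcal A}-\mu a,\ i\,d_A^*a)$ is the error, $Q$ is a fixed symmetric, real bilinear bundle map made from commutators, and

$$L\psi=\mathcal D_{\mathcal A}\psi-\mu(c,0),\qquad\mathcal D_{\mathcal A}\psi=(*d_{\mathcal A}\beta+d_{\bar{\mathcal A}}\zeta,\ d_{\mathcal A}^*\beta).$$

For the complex bilinear pairing, $*d_{\mathcal A}$ is its own transpose and $d_{\mathcal A}^*$ is the transpose of $d_{\bar{\mathcal A}}$. Hence $\mathcal D_{\mathcal A}$ and $L$ are symmetric for the real symmetric form

$$\{\psi,\psi'\}=\mathrm{Im}\int_Y\langle\psi,\psi'\rangle .$$

Let $J\psi=i\bar\psi$. Then $\{\psi,J\psi\}=\|\psi\|^2$, and $JL$ is formally self-adjoint for the real $L^2$ inner product.

Define an isometric involution by

$$R(\beta,\zeta)=(\overline{\tau^*\beta},\,-\overline{\tau^*\zeta}).$$

Call $\psi$ *even* if $R\psi=\psi$, and *odd* if $R\psi=-\psi$. Because $\tau$ reverses orientation, (3.5) gives $\mathcal F(R\psi)=-R\mathcal F(\psi)$. Thus $\mathfrak e$ is odd, and both $L$ and $Q$ send even sections to odd ones. The map $J$ also exchanges the two parities. Consequently $JL$ is a self-adjoint elliptic operator that commutes with $R$, and so

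$$L:\{\text{even }L^2_1\text{ sections}\}\to\{\text{odd }L^2\text{ sections}\}\ \text{ is bijective if it is injective.} \tag{4.1}$$

### b) A weighted estimate

Define

$$\|\psi\|_{\mathbb H}=\|\rho\nabla_A\psi\|+\|\rho[a,\psi]\|+\|\psi\|.$$

For fixed $n$, this is equivalent to the $L^2_1$ norm.

**Lemma 4.2**: *For large $n$, every $\psi$ obeys $\|\psi\|_{\mathbb H}\le C(\|\rho\,\mathcal D_{\mathcal A}\psi\|+\|\psi\|)$. The same holds with $\mathcal B$ in place of $\mathcal A$ on both sides.*

***Proof of Lemma 4.2***: Up to Hodge stars, $\mathcal D_{\mathcal A}$ is $d_{\mathcal A}+d_{\mathcal A}^*$ acting on the form $\beta-*\zeta$. In an orthonormal frame,

$$d_{\mathcal A}+d_{\mathcal A}^*=\sum_k(e^k\wedge-\,\iota_k)\nabla_{A,k}+\sum_k(e^k\wedge+\,\iota_k)\,i[a_k,\cdot\,].$$

The six Clifford operators here anticommute. Squaring therefore gives

$$\|\mathcal D_{\mathcal A}\psi\|^2=\|\nabla_A\psi\|^2+\|[a,\psi]\|^2+\int_YW. \tag{4.2}$$

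The function $W$ consists of a Riemann curvature term and a fixed linear combination of terms $\langle\mathfrak f,[\bar\gamma,\gamma']\rangle$. In these, $\gamma$ and $\gamma'$ are components of $\psi$, and $\mathfrak f$ is a component of $F_A$, $a\wedge a$ or $\nabla_Aa$.

By Lemma 3.3, $|\mathfrak f|\le C\rho^{-1}|a|$. At a given point, split $\gamma$ and $\gamma'$ into parts parallel and orthogonal to the largest component $a_k$ of $a$. The parallel parts commute, so $|a|\,|[\bar\gamma,\gamma']|\le C|\psi|\,|[a,\psi]|$. Hence

$$|W|\le\tfrac12|[a,\psi]|^2+C\rho^{-2}|\psi|^2 .$$

Apply (4.2) to $\rho\psi$ and use $|d\rho|\le C$. ∎

### c) The product operator

View $\mathcal B$ as a $t$-independent connection on the pull-back of $E$ to $Y$. Write $\beta=\phi+\eta\,dt$ with $\phi$ a 1-form along $\Sigma$. Define operators on $\Sigma$ by

$$T\phi=(\star d_{\mathcal B}\phi,\ d_{\mathcal B}^*\phi),\qquad T'(\eta,\zeta)=d_{\bar{\mathcal B}}\zeta-\star d_{\mathcal B}\eta .$$

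They are elliptic, and each is the transpose of the other. In the components $(\phi,\eta,\zeta)$,

$$\mathcal D_{\mathcal B}\psi=\big(\star\partial_t\phi+T'(\eta,\zeta),\ \ \partial_t\zeta+\star d_{\mathcal B}\phi,\ \ -\partial_t\eta+d_{\mathcal B}^*\phi\big).$$

Let $\Pi$ be the $L^2$-orthogonal projection onto $\ker\mathcal D_{\mathcal B}$. Since $R$ anticommutes with $\mathcal D_{\mathcal B}$, it commutes with $\Pi$.

**Lemma 4.3**: *For large $n$, the kernel of $\mathcal D_{\mathcal B}$ consists of the $t$-independent sections $(\phi,0,0)$ with $T\phi=0$. Moreover,*

$$\|\psi-\Pi\psi\|+\|(\eta,\zeta)\|_6\le C\|\mathcal D_{\mathcal B}\psi\| .$$

***Proof of Lemma 4.3***: The cross terms in $\|\mathcal D_{\mathcal B}\psi\|^2$ add up to the $t$-integral of $\frac d{dt}\,2\mathrm{Re}\int_\Sigma\langle\star\bar\phi,T'(\eta,\zeta)\rangle$, which is zero. So

$$\|\mathcal D_{\mathcal B}\psi\|^2=\|\partial_t\psi\|^2+\|T\phi\|^2+\|T'(\eta,\zeta)\|^2. \tag{4.3}$$

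The next estimates take place on $\Sigma$. Since $d_B^*\alpha=0$, integration by parts gives

$$\|d_{\mathcal B}\eta\|^2=\|d_{\bar{\mathcal B}}\eta\|^2=\|\nabla_B\eta\|^2+\|[\alpha,\eta]\|^2 .$$

This quantity is at least $C^{-1}\|\eta\|^2$, for three reasons.

- On $\Sigma_0$, the commutator controls the part of $\eta$ orthogonal to $\sigma$.
- On $\Sigma_0$, the derivative controls $\langle\sigma,\eta\rangle$, because $\mathcal I$ has no non-zero parallel section there.
- The Poincaré inequality for the function $|\eta|$ extends the bound from $\Sigma_0$ to $\Sigma$.

The same bound holds for $\zeta$. By Stokes' theorem, the cross term in $\|T'(\eta,\zeta)\|^2$ has absolute value at most $2|\int_\Sigma\langle\bar\zeta,[F_{\mathcal B},\eta]\rangle|$. Since $F_{\mathcal B}$ is negligible,

$$\|\nabla_B(\eta,\zeta)\|+\|(\eta,\zeta)\|\le C\|T'(\eta,\zeta)\| . \tag{4.4}$$

The adjoint of $T$ is the conjugate of $T'$. So (4.4) implies that $\|\phi\|\le C\|T\phi\|$ whenever $\phi$ is orthogonal to $\ker T$. Combine these bounds with (4.3), the Poincaré inequality on $S^1$, and the embedding $L^2_1(Y)\subset L^6(Y)$. ∎

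## 5. Invertibility on even sections

### a) The even part of the kernel of $\mathcal D_{\mathcal B}$

The next lemma is where the reflection is used. It says that an even kernel element is almost purely imaginary, and that it does not concentrate near $\Theta$.

**Lemma 5.1**: *For large $n$, an even element $\phi=b+ic$ of $\ker\mathcal D_{\mathcal B}$ obeys*

$$\|b\|^2+\int\lambda|\phi|^2\le C\epsilon\|\phi\|^2 .$$

***Proof of Lemma 5.1***: Since $\phi$ is even and independent of $t$, the form $b$ is diagonal and $c$ is off-diagonal. Write

$$b=(w\,d\bar z-\bar w\,dz)H,\qquad ic=y\,dz+y^\dagger d\bar z,\qquad y=r\big(e^{-u}(\dot q-qx)E_++e^uxE_-\big).$$

The last formula defines a smooth function $x$ and a smooth quadratic differential $\dot q$ on $\Sigma$. Set

$$V=e^{2u}+|q|^2e^{-2u},\qquad x_*=e^{-2u}\bar q\dot q/V .$$

Completing the square gives

$$\mathrm{tr}(y^\dagger y)=r^2V|x-x_*|^2+r^2|\dot q|^2/V. \tag{5.1}$$

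Write $\phi=\phi'dz+\phi''d\bar z$. The equation $T\phi=0$ is equivalent to

$$\nabla_{\bar z}\phi'=[\Phi,\phi''],\qquad\nabla_z\phi''=[\Phi^\dagger,\phi'].$$

The off-diagonal part of the first equation is $\nabla_{\bar z}y=w[\Phi,H]$. This says that $x_{\bar z}=2w$ and that $\dot q$ is holomorphic. The diagonal part of the second is $w_zH=[\Phi^\dagger,y]$, which now reads

$$x_{z\bar z}=2r^2V(x-x_*). \tag{5.2}$$

Multiply by $\overline{x-x_*}$, integrate by parts and use the Cauchy–Schwarz inequality. This gives

$$\int_\Sigma\big(|x_{\bar z}|^2+4r^2V|x-x_*|^2\big)\le\int_\Sigma|\partial_{\bar z}x_*|^2, \tag{5.3}$$

where the integrands are regarded as densities on $\Sigma$.

Let $N=\sup|\dot q|$. On $\Sigma_0$, the function $x_*=\dot q/2q$ is holomorphic. Where $|z|<1$, one has $x_*=\dot q\,\bar z/(e^{4u}+|z|^2)$, and Lemma 3.1 gives $|\partial_{\bar z}x_*|\le CN\epsilon^{-2}\lambda$. So the right side of (5.3) is at most $CN^2\epsilon^{-2}=C\epsilon\,r^2N^2$.

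On the other hand, $H^0(K_\Sigma^2)$ is finite dimensional, so integrating (5.1) over $\Sigma_0$ shows that $r^2N^2\le C\|\phi\|^2$. Thus (5.3) bounds both $\|b\|^2$ and the integral of the first term in (5.1) by $C\epsilon\|\phi\|^2$.

Finally, $V\ge C^{-1}\rho$ on the disks. The integral of $\lambda$ times the second term in (5.1) is therefore at most

$$Cr^2N^2\int\lambda\rho^{-1}\le C\epsilon\|\phi\|^2 .\qquad∎$$

### b) The inverse of $L$

**Proposition 5.2**: *There exists $\kappa>1$ such that the following holds if $0<|\mu|<\kappa^{-1}$ and $n>\kappa$. The operator $L$ maps the even $L^2_1$ sections bijectively onto the odd $L^2$ sections, and every even $\psi$ obeys*

$$|\mu|\,\|\psi\|_{\mathbb H}+\|(\eta,\zeta)\|_{L^6(|z|<1)}\le\kappa\|L\psi\| .$$

***Proof of Proposition 5.2***: By (4.1), it is enough to prove the inequality. The proof has three parts.

*Part 1*: This part moves $\psi$ to the pull-back of $E$. Over $\Sigma_0$, let $\psi^\perp$ be the part of $\psi$ orthogonal to $\sigma$. Since $a=2r\varsigma\sigma$ there, $\|\psi^\perp\|\le Cr^{-1}\|\psi\|_{\mathbb H}$. Extend $\chi(|z|)$ by zero to $\Sigma$, and set

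$$\hat\psi=\psi-(1-\chi(|z|))\,\psi^\perp .$$

This section is even. Over $\Sigma_0$, the operator $L$ preserves the splitting defined by $\sigma$. Therefore

$$\|\psi-\hat\psi\|+\|L\hat\psi\|\le C\Lambda,\qquad\text{where }\Lambda=\|L\psi\|+r^{-1}\|\psi\|_{\mathbb H}. \tag{5.4}$$

Outside the disks $|z|\le\frac52$, the section $\hat\psi$ is a multiple of $\sigma$. So it is fixed by the transition functions of Section 3c, and it is also a section for the pull-back of $E$. As such, it obeys

$$L\hat\psi=\mathcal D_{\mathcal B}\hat\psi+\mu M\hat\psi. \tag{5.5}$$

Here $M$ is the bundle map

$$M(\phi+\eta\,dt,\ \zeta)=-(c,0)+\big(\star[\xi,\phi]+[\bar\xi,\zeta]\,dt,\ -[\bar\xi,\eta]\big),$$

with the second term included only where $|z|<3$. The map $M$ is symmetric for $\{\cdot,\cdot\}$. By (3.3) and Lemma 3.3, any section $\psi'$ obeys

$$|[\xi_1,\psi']|\le C\rho|[\alpha,\psi']|,\qquad|M\psi'|\le C(|\psi'|+\rho|[\alpha,\psi']|). \tag{5.6}$$

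In particular, $\|M\hat\psi\|\le C\|\psi\|_{\mathbb H}$. Now let $\phi=\Pi\hat\psi$. Since $\hat\psi=\psi$ where $|z|<1$, Lemma 4.3 with (5.4) and (5.5) gives

$$\|\hat\psi-\phi\|+\|(\eta,\zeta)\|_{L^6(|z|<1)}\le C(\Lambda+|\mu|\,\|\psi\|_{\mathbb H}). \tag{5.7}$$

*Part 2*: This part shows that $M$ is definite on the even kernel. The kernel element $\phi$ is even; in this part, write it as $b+ic$. Lemma 4.2 for $\mathcal B$ gives $\|\rho[\alpha,\phi]\|\le C\|\phi\|$, and so $\|M\phi\|\le C\|\phi\|$. In an oriented orthonormal frame on $\Sigma$,

$$\{M\phi,\phi\}=-\|c\|^2+2\,\mathrm{Im}\int_{|z|<3}\langle\xi,[\phi_1,\phi_2]\rangle .$$

The imaginary part of the integrand is

$$\langle\xi_1,[b_1,c_2]+[c_1,b_2]\rangle+\langle\xi_2,\mathrm{Re}[\phi_1,\phi_2]\rangle .$$

By (5.6), this is bounded by $C(|b|\,\rho|[\alpha,\phi]|+\lambda|\phi|^2)$. Lemma 5.1 now shows that, for large $n$,

$$\{M\phi,\phi\}\le-(1-C\epsilon^{1/2})\|\phi\|^2\le-\tfrac12\|\phi\|^2. \tag{5.8}$$

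*Part 3*: Pair (5.5) with $\phi$. The term with $\mathcal D_{\mathcal B}$ vanishes, leaving

$$\{L\hat\psi,\phi\}=\mu\{M\phi,\phi\}+\mu\{\hat\psi-\phi,M\phi\}.$$

By (5.4) and (5.8), it follows that $\|\phi\|\le C(|\mu|^{-1}\Lambda+\|\hat\psi-\phi\|)$. Together with (5.4) and (5.7), this gives

$$\|\psi\|\le C(|\mu|^{-1}\Lambda+|\mu|\,\|\psi\|_{\mathbb H}).$$

Insert this in Lemma 4.2 and recall that $|\mu|r=n$:

$$\|\psi\|_{\mathbb H}\le C|\mu|^{-1}\|L\psi\|+C(|\mu|+n^{-1})\|\psi\|_{\mathbb H}.$$

When $|\mu|$ and $n^{-1}$ are small, the last term can be absorbed on the left. This proves the bound on $\|\psi\|_{\mathbb H}$, and the $L^6$ bound then follows from (5.7). ∎

## 6. Proof of Theorem 1

Take $m_0=(\sqrt2\kappa)^{-1}$, fix $m$ with $0<|m|<m_0$, and let $n\to\infty$. Constants may now depend on $m$. Write $L^{-1}$ for the inverse given by Proposition 5.2.

### a) Solving the equations

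Let $\psi_0=L^{-1}\mathfrak e$. The first claim is that

$$\|\psi_0\|_{\mathbb H}\le C\epsilon^{5/3}. \tag{6.1}$$

By Lemma 3.3, $\mathfrak e=\mathfrak e_1+\mathfrak e_2$, where $\mathfrak e_2$ is negligible and

$$\mathfrak e_1=-\mu^2(\xi_2\,dt,\ i[\xi_1,\xi_2]).$$

The term $\mathfrak e_1$ has only $\eta$ and $\zeta$ components. Since $|\mathfrak e_1|\le C\lambda$, it is supported where $|z|<1$, and $\|\mathfrak e_1\|_{6/5}\le C\epsilon^{5/3}$.

Put $\psi_1=L^{-1}J\psi_0$. The symmetry of $L$, Hölder's inequality and Proposition 5.2 give

$$\|\psi_0\|^2=\{\psi_0,L\psi_1\}=\{\mathfrak e,\psi_1\}\le C(\|\mathfrak e_1\|_{6/5}+\|\mathfrak e_2\|)\,\|\psi_0\| .$$

So $\|\psi_0\|\le C\epsilon^{5/3}$. As $\|\rho\,\mathfrak e\|\le C\epsilon^2$, Lemma 4.2 gives (6.1).

Next, since $\rho\ge\epsilon$, the Sobolev inequality gives $\|\psi\|_6\le C\epsilon^{-1}\|\psi\|_{\mathbb H}$. Hence

$$\|\psi\|_4\le\|\psi\|^{1/4}\|\psi\|_6^{3/4}\le C\epsilon^{-3/4}\|\psi\|_{\mathbb H}.$$

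For even $\psi$ and $\psi'$, it follows that

$$\|L^{-1}Q(\psi,\psi')\|_{\mathbb H}\le C\epsilon^{-3/2}\|\psi\|_{\mathbb H}\|\psi'\|_{\mathbb H}.$$

Consider the map $\psi\mapsto-\psi_0-L^{-1}Q(\psi,\psi)$ on the ball of even sections whose radius is twice the right side of (6.1). Its Lipschitz constant is at most $C\epsilon^{5/3-3/2}=C\epsilon^{1/6}$. So for large $n$ it is a contraction of this ball.

The fixed point $\psi$ obeys $\mathcal F(\psi)=0$. It is smooth by elliptic regularity, starting from $Q(\psi,\psi)\in L^3$. By Lemma 4.1 and Section 1c, the pair $(A',a')=(A+b,a+c)$ defines a solution $(A_n,\omega_n)$ of (1.1).

### b) Convergence

The bound $\|\psi\|_{\mathbb H}\le C\epsilon^{5/3}$ gives

$$\|\psi\|\le Cr^{-10/9},\qquad\|\nabla_A\psi\|+\|\psi\|_6\le Cr^{-4/9}. \tag{6.2}$$

To control one more derivative, apply the $a=0$ case of the Weitzenböck formula to $\nabla_A\psi$. Then commute $\nabla_A$ past $\mathcal D_A$ and use $\mathcal F(\psi)=0$. Lemma 3.3 supplies the bounds $|a|\le Cr$, $|F_A|+|\nabla_Aa|\le Cr^2$ and $\|\nabla_A\mathfrak e\|\le C$. The result is

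$$\|\nabla_A^2\psi\|\le C\big(1+r\|\nabla_A\psi\|+r^2\|\psi\|+\|\psi\|_\infty\|\nabla_A\psi\|\big).$$

The Sobolev inequalities give $\|\psi\|_\infty\le C(\|\nabla_A^2\psi\|+\|\nabla_A\psi\|+\|\psi\|)$. So by (6.2) the last term can be absorbed, and

$$\|\nabla_A^2\psi\|+\|\psi\|_\infty\le Cr^{8/9}. \tag{6.3}$$

The conditions in Section 1 can now be checked with $\sigma_n=\sigma$.

*Uniform convergence.* By (6.3) and Lemma 3.3, $|r^{-1}a'-2\varsigma\sigma|\to0$ uniformly. Thus $\|\omega_n\|/r$ has a positive limit, so $\|\omega_n\|\to\infty$. Both uniform convergence assertions follow.

*Convergence of the norms in $L^2_1$.* Lemma 3.3 bounds $r^{-1}|\nabla_Aa|$ by $C\,\mathrm{dist}(\cdot,\Theta)^{-1/2}$, which is square integrable. By dominated convergence and (6.2), the tensor $r^{-1}\nabla_Aa'-2(\nabla\varsigma)\sigma$ tends to zero in $L^2(Y)$. Also, $a'/|a'|-\varsigma\sigma/|\varsigma|$ tends to zero pointwise away from $S^1\times\Theta$. Since $d|a'|=\langle a'/|a'|,\nabla_Aa'\rangle$, it follows that $r^{-1}|a'|\to2|\varsigma|$ in $L^2_1$.

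*Derivatives on $\Omega$.* On $\Omega$, both $\nabla_A\sigma$ and $r^{-1}a-2\varsigma\sigma$ are negligible. By (6.2) and (6.3), $r^{-1}c$ tends to zero uniformly, and its first two $A$-derivatives tend to zero in $L^2$. Replacing $A$ by $A+b$ changes the first and second derivatives of a section $\gamma$ by at most

$$C|b||\gamma|\qquad\text{and}\qquad C\big(|\nabla_Ab||\gamma|+|b||\nabla_A\gamma|+|b|^2|\gamma|\big).$$

For $\gamma=\sigma$ and for $\gamma=r^{-1}a'-2\varsigma\sigma$, these terms tend to zero in $L^2(\Omega)$, again by (6.2) and (6.3). This proves the assertions about the derivatives of $\sigma_n$ and $\delta_n$.

*The curvature on $\Omega$.* The norm of $F^+_{A_n}-m\omega_n$ is a constant multiple of $|a'\wedge a'|$. Since $a\wedge a$ is negligible on $\Omega$, the $L^2(\Omega)$ norm is at most $C(r\|c\|+\|c\|_4^2)$ plus a negligible term. This tends to zero by (6.2).

Theorem 1 is proved. ∎

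### c) A remark on the odd sections

Nothing above depends on this remark. At any solution $(A',a')$ of (1.2), translation in $t$ gives the element

$$\beta=\iota_{\partial_t}F_{A'}+i\nabla_{A',t}\,a',\qquad\zeta=0$$

in the kernel of the linearized operator. For the solutions constructed here it is odd and non-zero, since $F_{A'}$ is close to $\mu*a'$ over $\Sigma_0$. So the linearized operator is not invertible on all sections.

This seems hard to reconcile with Proposition 6.2 in the September 2024 version of [T3], which bounds all eigenvalues away from zero at a configuration exponentially close to a solution. A sign may be responsible. The three terms of (7.11) there contribute in the ratio $-57:74:17$. The last comes from the mass term, and the total would vanish if that term entered with the opposite sign. In any case, Theorem 1 holds as stated in [T3], by the proof above.

## Appendix

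***Proof of Lemma 3.1***: Put $s=|z|$. The equation is $\Delta U=4(e^{2U}-s^2e^{-2U})$. Its right side increases with $U$, so the comparison principle applies. Where $s>0$, it is equivalent to $\Delta v=8s\sinh2v$.

Let $K_0$ be the modified Bessel function, and set $v_+=\frac13K_0(\frac83s^{3/2})$. This function is positive and satisfies

$$\Delta v_+=16sv_+\le8s\sinh2v_+ .$$

The logarithmic singularities in $U_+=\frac12\log s+v_+$ cancel, leaving a constant plus $O(s^3\log s)$. So $U_+$ is a $C^2$ supersolution on $\mathbb C$.

Define $U_-=\frac12\log s$ for $s\ge\frac12$, and $U_-=s^2-\frac14-\frac12\log2$ for $s\le\frac12$. This is a $C^{1,1}$ subsolution, because $\Delta U_-=4\ge4e^{2U_-}$ where $s<\frac12$. One has $U_-\le U_+$ where $s\ge\frac12$, and hence everywhere by comparison.

On each disk $s<k$, the Dirichlet problem with boundary value $U_-$ therefore has a solution between $U_-$ and $U_+$. This solution is unique, and so it is radial. By interior estimates, a subsequence converges as $k\to\infty$ to a smooth radial solution $U$ on $\mathbb C$.

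Where $s\ge\frac12$, it obeys $0\le v\le v_+$, and $v_+=O(e^{-s^{3/2}})$ as $s\to\infty$. Interior estimates on unit disks give the required decay of the derivatives. ∎
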